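\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\artanh}{artanh}

\title{Boundary stabilization of Saint-Venant networks when the slope exceeds the friction: a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study networks of open channels governed by the Saint-Venant equations with friction and slope, with no control at the junctions. When the slope exceeds the friction, it was not known whether feedback at the outlets can stabilize such a network, and this was thought unlikely for long channels. We show that it can, up to two thirds of the critical slope. Below this threshold, star-shaped networks of any length are exponentially stabilized in the $H^2$ norm by explicit proportional feedbacks. The same holds for every tree-shaped network whose channels are long enough, and a single control is then sufficient. The constant $2/3$ is optimal: for any larger slope there are trees with arbitrarily long channels that no such feedback stabilizes. The lower bound on the lengths cannot be removed either. The main tool is a new explicit multiplier which depends on the frequency.
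\end{abstract}

\section{Introduction}

\subsection{Context}

The Saint-Venant equations are the standard model for flows in rivers and canals, and one of the main examples in the boundary control of hyperbolic systems \cite{BCBook,CBA}. For a single channel, stabilization by local feedback is well understood. Bastin, Coron and d'Andr\'ea-Novel treated uniform flows on a slope \cite{BCA}, and Bastin and Coron treated the non-uniform steady-states created by friction \cite{BC2017}. Hayat and Shang then found a Lyapunov function which works for any friction, slope and length \cite{HS19,HS21}.

On a network the junctions are usually not actuated, and much less is known. Networks without source terms were studied in \cite{dH,LS}. With source terms, there are results for cascades \cite{HHSpi} and for stars with supercritical channels \cite{HHS25}. Dynamic full-state feedbacks for linear networks are designed in \cite{BAB}, and limits to stabilization on networks of strings appear in \cite{GG}.

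The closest work is that of Hayat, Hu and Shang \cite{HHS}. They proved that every divergent tree of \emph{horizontal} channels with friction is stabilized by a proportional feedback at each outlet. They left the case of a slope as an open problem. They expected their result to persist when the slope is smaller than the friction, and doubted that it could hold for arbitrarily long channels in the opposite case. This opposite case is the usual one in a regulated canal: a gate holds the water above its normal depth, and along the resulting backwater curve the slope exceeds the friction.

\subsection{Contribution of this paper}

We answer this question. It turns out that the slope $S$ should be compared with the \emph{critical slope} $S_c$, on which a uniform flow has Froude number one, and that the threshold is
\[
S=\tfrac23\,S_c .
\]
Below this value the ratio of the slope to the friction may be arbitrarily large. Nevertheless, stars of any length are stabilized with explicit gains (Theorem \ref{thm:star}). Trees, with or without confluences, are stabilized as soon as each channel leaving a junction begins with a long enough reach below the threshold (Theorem \ref{thm:tree}). The slope is arbitrary everywhere else, and one control is enough. Above the threshold the result is false, however long the channels are (Theorem \ref{thm:sharp}). Below it, the obstructions come from \emph{short} channels, and we find the exact condition under which these are harmless (Theorem \ref{thm:short}).

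The difficulty is the following. The weighted energy of \cite{HS19,HS21} is dissipated in a channel of any slope, but a junction can create it. The flux that a junction conserves is instead the product of the perturbations of height and discharge. We show that friction pays for the difference between the two at every frequency. This follows from an exact identity (Lemma \ref{lem:key}), which is the main new ingredient.

The other ingredients are classical. Frequency-dependent multipliers and positive real functions come from absolute stability theory \cite{Popov}, and frequency methods for canals are developed in \cite{LF}. The passage to the nonlinear system combines the weights of \cite{CBA} with a damping estimate of the kind used in \cite{FR,RZ}. The instability results use the Hale--Silkowski argument \cite{HVL} and high-frequency asymptotics as in \cite{Lichtner}.

The results are stated in Section \ref{sec:main}. Section \ref{sec:lin} introduces the multiplier and treats the linearized star, and Section \ref{sec:nl} deals with the nonlinear system. Trees are treated in Section \ref{sec:tree} and optimality in Section \ref{sec:sharp}. The appendices contain some computations and the proof of Theorem \ref{thm:short}.

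\section{Main Results}\label{sec:main}

\subsection{The Star-shaped Model}

All our networks are finite trees with at least one junction. The channels are oriented along the flow. On channel $i$, the height $H_i$ and the velocity $V_i$ satisfy, for $x\in[0,L_i]$,
\begin{equation}\label{sv}
\begin{aligned}
&\partial_tH_i+\partial_x(H_iV_i)=0,\\
&\partial_tV_i+V_i\partial_xV_i+g\partial_xH_i+g\Big(\frac{C_iV_i^2}{H_i^p}-S_i\Big)=0 .
\end{aligned}
\end{equation}
The friction coefficient $C_i(x)>0$ and the slope $S_i(x)$ are smooth. We take $p\in[1,2]$, which includes the Ch\'ezy law ($p=1$) and the Manning--Strickler law ($p=4/3$). A simple node is an \emph{inlet} if its channel starts there and an \emph{outlet} otherwise. As in \cite{HHS}, the boundary conditions are
\begin{equation}\label{bc}
\begin{aligned}
\text{inlet: }&\ H_i(t,0)V_i(t,0)=Q_i,\\
\text{junction: }&\ \text{all heights are equal, and }\textstyle\sum_{\rm in}H_iV_i=\sum_{\rm out}H_iV_i,\\
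\text{outlet: }&\ V_j(t,L_j)=\mathscr B_j(H_j(t,L_j)),
\end{aligned}
\end{equation}
where the feedbacks $\mathscr B_j$ are smooth.

Let $(H_i^*,V_i^*)$ be a steady-state of \eqref{sv}--\eqref{bc} with $H_i^*,V_i^*>0$. On each channel we define the Froude number, the friction slope and the critical slope by
\[
F=\frac{V^*}{\sqrt{gH^*}},\qquad S_f=\frac{CV^{*2}}{H^{*p}},\qquad S_c=\frac{S_f}{F^2}=gC(H^*)^{1-p}.
\]
The steady-state is always assumed subcritical, that is $F<1$. It satisfies
\begin{equation}\label{steady}
H_i^*V_i^*=Q_i,\qquad (H^*)'=\frac{S-S_f}{1-F^2},
\end{equation}
with constants $Q_i>0$. We write $k_j=\mathscr B_j'(H_j^*(L_j))$. We always exclude the value $k_j=-\sqrt{g/H_j^*(L_j)}$, for which the linearized outlet condition does not determine the entering wave.

\begin{defn}
The steady-state is \emph{exponentially stable for the $H^2$ norm} if there are $\varepsilon,\nu,c>0$ with the following property. Every initial condition within distance $\varepsilon$ of $(H^*,V^*)$ in $H^2$ that satisfies the compatibility conditions of order $0$ and $1$ gives a unique solution in $C^0([0,\infty);H^2)$, and
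\[
\|(H,V)(t)-(H^*,V^*)\|_{H^2}\le ce^{-\nu t}\|(H,V)(0)-(H^*,V^*)\|_{H^2}.
\]
The norms are taken over the whole network.
\end{defn}

A star consists of a trunk $i=1$, running from the inlet to the only junction, and of branches $j=2,\dots,n$, running from the junction to the outlets.

\begin{thm}\label{thm:star}
Consider a star. Assume that on each branch $C_j$ and $S_j$ are constant and $S_j\le\frac23S_c$. If
\begin{equation}\label{gainstar}
0\le k_j\le \frac{g}{V_j^*(L_j)},\qquad j=2,\dots,n,
\end{equation}
then the steady-state is exponentially stable for the $H^2$ norm.
\end{thm}

\begin{rmk}
Nothing is assumed on the trunk or on the lengths. For $p=1$ the hypothesis reads $S_j\le\frac23gC_j$ and does not involve the steady-state. For a positive slope, it says that the uniform flow has Froude number at most $\sqrt{2/3}\approx0.82$. In contrast, $S/S_f$ tends to infinity along a long backwater curve.
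\end{rmk}

\subsection{Tree-shaped Network}

We now consider an arbitrary tree. It may have several inlets, and several channels may enter the same junction. Let $\Lambda_0$ be the absolute constant of Lemma \ref{lem:trace}.

\begin{defn}\label{def:reach}
A channel has a \emph{damping reach} if there is $\ell\in(0,L]$ such that $C$ and $S$ are constant on $[0,\ell]$, $0\le S\le\frac23S_c$ on $[0,\ell]$, and
\begin{equation}\label{long}
\int_0^\ell\frac{2S_c-3S}{H^*}\,dx\ge\Lambda_0 .
\end{equation}
\end{defn}

For example, let $p=1$ and let $C,S$ be constant with $0\le S<\frac23gC$. Then $H^*(x)\le H^*(0)+Sx$ by \eqref{steady}. Hence the channel has a damping reach as soon as $L/H^*(0)$ exceeds a number depending only on $gC$ and $S$.

\begin{thm}\label{thm:tree}
Consider a tree in which every channel starting at a junction has a damping reach. Assume that at every outlet
\begin{equation}\label{gaintree}
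k_j\in\mathbb R\setminus\Big(-\frac{g}{V_j^*(L_j)},\,-\frac{V_j^*(L_j)}{H_j^*(L_j)}\Big),
\end{equation}
and that $k_j\ne-V_j^*(L_j)/H_j^*(L_j)$ for at least one outlet. Then the steady-state is exponentially stable for the $H^2$ norm.
\end{thm}

The range \eqref{gaintree} is the closure of the range known for a single channel \cite{HS21}. The hypotheses are checked channel by channel and do not depend on the size of the tree.

\begin{rmk}[Number of controls]
An outlet with an imposed discharge corresponds to $\mathscr B_j(H)=Q_j/H$, hence to $k_j=-V_j^*/H_j^*$. So one feedback, placed at any outlet, stabilizes the whole tree while all other outlets deliver a constant discharge. If every discharge is imposed, the volume of water is conserved and exponential stability is impossible. Without friction, a control is needed at every outlet \cite{HHS}.
\end{rmk}

The threshold cannot be improved. We call a tree \emph{divergent} if exactly one channel enters each junction.

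\begin{thm}\label{thm:sharp}
Let $p=1$, $C>0$, $S>\frac23gC$ and $\Lambda>0$. There exist a divergent tree, all of whose channels have friction coefficient $C$ and slope $S$, and a subcritical steady flow with $L_i\ge\Lambda H_i^*(0)$ for all $i$, which is not exponentially stable for any choice of the feedbacks $\mathscr B_j$.
\end{thm}

\subsection{A side result for short channels}

\begin{thm}\label{thm:short}
Let $p=1$.
\begin{enumerate}
\item[(i)] On any tree, if $S\le(2-F^2)S_f$ everywhere and $k_j\ge0$ at every outlet, then the steady-state is exponentially stable for the $H^2$ norm.
\item[(ii)] Let $C,S>0$, and let $(H_0,V_0)$ be a subcritical state at which $S>(2-F^2)S_f$. There exist a divergent tree and a subcritical steady flow which is not exponentially stable for any choice of the $\mathscr B_j$, and in which all channels but one are horizontal. The remaining channel has coefficients $C,S$, and its steady-state is as close to $(H_0,V_0)$ as we wish.
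\end{enumerate}
\end{thm}

Part (i) confirms the expectation of \cite{HHS} for $S\le S_f$. Part (ii) applies to every $S>0$ if $V_0$ is small, so \eqref{long} cannot be removed from Theorem \ref{thm:tree}.

\section{A Multiplier for the Linearized System of the Star-shaped Model}\label{sec:lin}

From now on $H,V$ denote the steady-state, and we omit the channel index when possible. Set
\[
f=F^2,\qquad \Delta=gH-V^2,\qquad \gamma=\frac{gV(S_c-S)}{\Delta},\qquad m=\frac{(2+p)gS_f-\Delta'}{\Delta}.
\]
Write the perturbations of the height and of the discharge as $H\eta(x)e^{st}$ and $Qq(x)e^{st}$. The linearized equations become (see Appendix \ref{app:comp})
\begin{equation}\label{ode}
q'=-\frac{s}{V}\eta,\qquad \eta'=m\eta+\frac V\Delta\big(2s\eta-(s+2\gamma)q\big),
\end{equation}
with the boundary conditions
\begin{equation}\label{lbc}
\begin{aligned}
\text{inlet: }&\ q=0,\\
\text{junction: }&\ \text{all the $\eta_i$ are equal, and }\textstyle\sum_{\rm in}Q_iq_i=\sum_{\rm out}Q_iq_i,\\
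\text{outlet: }&\ q=Y_j\eta,\qquad Y_j=1+k_jH/V .
\end{aligned}
\end{equation}
We call $s\in\mathbb C$ an \emph{eigenvalue} if \eqref{ode}--\eqref{lbc} has a nonzero solution. At each junction,
\begin{equation}\label{cons}
\sum_{\rm in}Q_i\Re(\eta_i\bar q_i)=\sum_{\rm out}Q_i\Re(\eta_i\bar q_i).
\end{equation}

We use three more coefficients,
\begin{equation}\label{coef}
\rho=\frac{(2+pf)S_c}{H(1-f)},\qquad
d=\frac{2S_c-3S+f(1+p-pf)S_c}{H(1-f)^2},\qquad
b=g(pS_f-H').
\end{equation}
By Appendix \ref{app:comp}, they satisfy
\begin{equation}\label{rel}
d=m+\frac{2\gamma}{V}=\rho-\frac{3H'}{H(1-f)}=\rho+\Big(\log\frac{V^2}{\Delta}\Big)',\qquad b=m\Delta-2V\gamma .
\end{equation}
For a solution of \eqref{ode} on one channel, define
\[
w(x)=e^{-\int_0^xm},\qquad J=w\Re(\eta\bar q),\qquad A=\frac{wV^2}{\Delta}|q|^2,\qquad E=J+A .
\]
Up to a constant factor, $E$ is the flux of the weighted energy of \cite{HS19,HS21}.

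\begin{lem}\label{lem:id}
For any slope and friction, every solution of \eqref{ode} satisfies
\begin{align}
E'&=-\rho A-w\Big(\frac V\Delta|q|^2+\frac{|\eta|^2}{V}\Big)\Re s,\label{idE}\\
(J-w|\eta|^2)'&=-\frac w\Delta\big(2V\gamma|q-\eta|^2+b|\eta|^2\big)-w\Big(\frac V\Delta|q-2\eta|^2+\frac{|\eta|^2}{V}\Big)\Re s.\label{idJ}
\end{align}
\end{lem}

\begin{proof}
Introduce
\[
\xi=s\eta-\gamma q,\qquad X=\frac{2wV}{\Delta}\Re(\xi\bar q).
\]
Then \eqref{ode} reads
\begin{equation}\label{ode2}
q'=-\frac{\xi+\gamma q}{V},\qquad \eta'=m\eta+\frac V\Delta(2\xi-sq).
\end{equation}
Using \eqref{rel}, we obtain
\begin{align}
J'&=X-w\Big(\frac V\Delta|q|^2+\frac{|\eta|^2}{V}\Big)\Re s,\qquad A'=-X-\rho A,\label{JA}\\
(w|\eta|^2)'&=X+\frac w\Delta\big(2V\gamma|q-\eta|^2+b|\eta|^2\big)+\frac{4wV}{\Delta}\big(|\eta|^2-\Re(\eta\bar q)\big)\Re s.\nonumber
\end{align}
In the last line we used $\Re(sq\bar\eta)+\Re(s\eta\bar q)=2\Re(\eta\bar q)\Re s$. Both identities follow.
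\end{proof}

At an outlet,
\begin{equation}\label{Eout}
E(L)=\frac{w|\eta|^2}{1-f}\Big(1+\frac{k_jH}{V}\Big)\Big(1+\frac{k_jV}{g}\Big),
\end{equation}
which is nonnegative under \eqref{gaintree}, and in particular under \eqref{gainstar}. For $\Re s\ge0$ this gives $E(0)\ge0$. To use \eqref{cons}, however, we need the stronger inequality $J(0)\ge0$. Identity \eqref{idJ} provides it when $b\ge0$, but $b<0$ in a deep backwater. The next lemma covers that case.

\begin{lem}\label{lem:key}
Let $s=i\omega$ with $\omega\in\mathbb R$. On an interval where $C$ and $S$ are constant and $0\le S\le\frac23S_c$, define
\begin{equation}\label{Omega}
\Omega=\frac{gS_c}{H}\Big[(S_c-S)\frac{1+2f}{1-f}+(p-1)S\Big]>0,\qquad
B=\frac{w\,|i\omega\eta-\gamma q|^2}{\omega^2+\Omega}.
\end{equation}
Then
\begin{equation}\label{key}
(J-B)'=-\delta B,\qquad\text{where}\qquad \delta:=d-\frac{\Omega'}{\omega^2+\Omega}\ \ge\ \frac{2S_c-3S}{H}.
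\end{equation}
\end{lem}

\begin{proof}
We differentiate $\xi$, using \eqref{ode2} and $s\eta=\xi+\gamma q$:
\[
\xi'=\Big(m+\frac\gamma V+\frac{2sV}{\Delta}\Big)\xi+\Big(m\gamma-\gamma'+\frac{\gamma^2}{V}-\frac{s^2V}{\Delta}\Big)q .
\]
The coefficient of $q$ has no term linear in $s$, so it is real on the imaginary axis. By Appendix \ref{app:comp}, $m\gamma-\gamma'+\gamma^2/V=V\Omega/\Delta$. Hence
\begin{equation}\label{xi}
\xi'=\Big(m+\frac\gamma V+\frac{2i\omega V}{\Delta}\Big)\xi+\frac V\Delta(\omega^2+\Omega)\,q .
\end{equation}
Since $d=m+2\gamma/V$, this gives $B'=X+\delta B$. By \eqref{JA} we have $J'=X$, and the identity follows.

It remains to bound $\delta$. Regard $\Omega$ as a function of $H$, with $S_c=gCH^{1-p}$ and $f=Q^2/(gH^3)$. It is the sum of two nonnegative terms. The operator $-H\partial_H\log$ takes the value
\[
p+\frac{(p-1)S_c}{S_c-S}+\frac{3}{1-f}-\frac{3}{1+2f}\ \ge\ p
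\]
on the first term, and the value $p$ on the second if it is nonzero. Since $3/(1+2f)\ge1$ and $S\ge0$,
\begin{equation}\label{elast}
0\le-H\partial_H\log\Omega\le\frac{3}{1-f}+\frac{2(p-1)S_c}{S_c-S}.
\end{equation}
If $H'\ge0$, then $\Omega'\le0$, and \eqref{coef} gives $\delta\ge d\ge(2S_c-3S)/H$. If $H'<0$, then
\[
|H'|=\frac{fS_c-S}{1-f}\le\frac{f(S_c-S)}{1-f}.
\]
In that case \eqref{rel} and \eqref{elast} give
\[
\delta\ge d-\frac{\Omega'}{\Omega}\ge\rho-\frac{2(p-1)fS_c}{H(1-f)}=\frac{(2+(2-p)f)S_c}{H(1-f)}\ge\frac{2S_c}{H}.\qedhere
\]
\end{proof}

Lemma \ref{lem:key} only concerns the imaginary axis. To reach the right half-plane we use a classical consequence of the Poisson representation of positive harmonic functions.
\begin{quote}
(P) Let $U\ge0$ be harmonic on $\{\Re s>0\}$, and let $a$ be a constant. Suppose that $U$ extends continuously to the imaginary axis minus a discrete set, and that $U>a$ there. Then $U>a$ on $\{\Re s>0\}$.
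\end{quote}

\begin{lem}\label{lem:branch}
Consider a branch satisfying the assumptions of Theorem \ref{thm:star}, and let $\Re s\ge0$. Every nonzero solution of \eqref{ode} which satisfies the outlet condition has $J(0)>0$.
\end{lem}

\begin{proof}
The differential equation in \eqref{steady} is autonomous, so the sign of $S-S_f$ is constant on the branch. Note that $\gamma>0$ and $1\le Y_j\le1+1/f(L)$.

Suppose first that $S\le S_f$. Then $b>0$. The function $J-w|\eta|^2$ is nonnegative at $L$, and it is strictly decreasing by \eqref{idJ}. Hence $J(0)>0$.

Suppose now that $S>S_f=fS_c$. Then $S_c-S<(1-f)S_c$, so that
\[
\frac{\Omega}{\gamma^2}\ge\frac{S_c(1-f)(1+2f)}{(S_c-S)f}>\frac{1+2f}{f}.
\]
In particular $\Omega>\gamma^2Y_j$ at $x=L$. Since $\eta(L)\neq0$, for $s=i\omega$ we get
\[
(J-B)(L)=w|\eta|^2\,\frac{(Y_j-1)\omega^2+Y_j(\Omega-\gamma^2Y_j)}{\omega^2+\Omega}>0 .
\]
By Lemma \ref{lem:key}, $J(0)\ge(J-B)(0)\ge(J-B)(L)>0$.

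For $\Re s>0$, \eqref{idE} and \eqref{Eout} give $E(0)>0$, and therefore $q(0)\ne0$. Normalize the solution by $q(0)=1$. Then $\eta(0)$ is meromorphic in $s\in\mathbb C$, and $A(0)$ does not depend on $s$. The function $U=E(0)=\Re\eta(0)+A(0)$ is positive and harmonic on $\{\Re s>0\}$. We conclude by (P) with $a=A(0)$.
\end{proof}

\begin{prop}\label{prop:star}
Under the assumptions of Theorem \ref{thm:star}, there is no eigenvalue with $\Re s\ge0$.
\end{prop}

\begin{proof}
Consider a solution of \eqref{ode}--\eqref{lbc} with $\Re s\ge0$. On the trunk $E(0)=0$, so $J(L_1)\le E(L_1)\le0$ by \eqref{idE}. By \eqref{cons} and Lemma \ref{lem:branch}, the solution vanishes on every branch. Then $\eta=q=0$ at the end of the trunk, so it vanishes on the trunk too.
\end{proof}

\section{Stability of the Original Nonlinear System}\label{sec:nl}

This section applies to any tree. Let $u^\pm$ be the deviations from the steady-state of the Riemann invariants $2\sqrt{gH_i}\pm V_i$ of a solution of \eqref{sv}. They satisfy
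\begin{equation}\label{riem}
\partial_tu^\pm\pm\lambda^\pm(u,x)\partial_xu^\pm+M^\pm u^\pm+\widetilde M^\pm u^\mp=O(|u|^2),
\end{equation}
where the right-hand side is a smooth function of $(u,x)$. We write $\lambda^\pm=\lambda^\pm(0,x)=\sqrt{gH}\pm V$. Define
\[
\Gamma^\pm=\exp\Big(-\int_0^L\frac{M^\pm}{\lambda^\pm}\Big),\qquad G=\Gamma^+\Gamma^-,\qquad r(x)=\frac{1-F}{1+F}=e^{-2\artanh F}.
\]
Thus $G$ is the amplification of a short wave over one round trip in the channel. By Appendix \ref{app:comp},
\begin{equation}\label{Fd}
\frac{M^+}{\lambda^+}+\frac{M^-}{\lambda^-}=Fd=F\rho+(2\artanh F)',
\end{equation}
and therefore
\begin{equation}\label{G}
G=\exp\Big(-\int_0^LFd\Big)=\frac{r(L)}{r(0)}\exp\Big(-\int_0^LF\rho\Big).
\end{equation}

Near the steady-state, \eqref{bc} expresses the waves leaving each node as a smooth function of the waves arriving there. Let $K$ be the linearization of this map.
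\begin{itemize}
\item At a junction of degree $D$, it is the orthogonal matrix with diagonal entries $2/D-1$ and off-diagonal entries $2/D$.
\item At an inlet, it is the number $r(0)$.
\item At an outlet, it is the number $r_j=(1-k_j\sqrt{H/g})/(1+k_j\sqrt{H/g})$.
\end{itemize}
Condition \eqref{gaintree} is equivalent to $|r_j|\le1/r(L_j)$, and $k_j\ge0$ implies $|r_j|\le1$. Let $R_i^0$ and $R_i^L$ be the norms of the blocks of $K$ at the two ends of channel $i$. They equal $1$ at a junction.

\begin{prop}\label{prop:nl}
\begin{enumerate}
\item[(i)] Assume that there is no eigenvalue with $\Re s\ge0$ and that
\begin{equation}\label{HF}
G_iR_i^0R_i^L<1\qquad\text{for every channel }i .
\end{equation}
Then the steady-state is exponentially stable for the $H^2$ norm.
\item[(ii)] If the steady-state is exponentially stable for the $H^2$ norm, then there is no eigenvalue with $\Re s\ge0$.
\end{enumerate}
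\end{prop}

\begin{proof}
Small compatible data give a unique $H^2$ solution, which continues as long as it stays small \cite[Appendix B]{BCBook}. The linearized system generates a semigroup $e^{t\mathcal A}$ on $L^2$, and $\mathcal A$ has compact resolvent. Treating the nonlinear terms as interior and boundary sources in the usual $L^2$ estimate, we have for small solutions
\begin{equation}\label{duh}
\|u(t)-e^{t\mathcal A}u(0)\|_{L^2}\le c_T\sup_{[0,t]}\|u\|_{H^2}^2,\qquad 0\le t\le T.
\end{equation}

We first prove (ii). Let $\phi$ be smooth and compactly supported inside the channels. Take $u(0)=\varepsilon\phi$ in \eqref{duh} and let $\varepsilon\to0$. This gives $\|e^{t\mathcal A}\phi\|_{L^2}\le ce^{-\nu t}\|\phi\|_{H^2}$. An eigenvector of $\mathcal A^*$ whose eigenvalue has nonnegative real part would be orthogonal to all such $\phi$, which is impossible.

We now prove (i).

\emph{Step 1: the weights.} If some $R_i^L$ vanishes, replace it by a small positive number. Since the network is a tree, \eqref{HF} allows us to attach a number $\theta>0$ to each node so that, on each channel,
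\[
(R^L\Gamma^-)^2<\theta^L/\theta^0<(R^0\Gamma^+)^{-2}.
\]
Here $\theta^0,\theta^L$ are the numbers attached to its two ends. Set
\[
\alpha^+=\frac{\theta^0}{(R^0)^2}\exp\Big(2\int_0^x\frac{M^+-\mu}{\lambda^+}\Big),\qquad
\alpha^-=\frac{\theta^L}{(R^L)^2}\exp\Big(2\int_x^L\frac{M^--\mu}{\lambda^-}\Big),
\]
with $\mu>0$ so small that $\alpha^+(L)>\theta^L$ and $\alpha^-(0)>\theta^0$. Let
\[
\mathcal V(z)=\sum_i\int_0^{L_i}\Big(\frac{\alpha^+}{\lambda^+}|z^+|^2+\frac{\alpha^-}{\lambda^-}|z^-|^2\Big)dx .
\]
Suppose that $\partial_tz^\pm\pm\lambda^\pm\partial_xz^\pm+M^\pm z^\pm=0$, and that the waves leaving the nodes are $Kz_{\rm arr}$, where $z_{\rm arr}$ collects the arriving waves. Then $\dot{\mathcal V}\le-2\mu\mathcal V-c_0|z_{\rm arr}|^2$ for some $c_0>0$.

\emph{Step 2: a damping estimate.} For a small solution of \eqref{riem}, set
\begin{equation}\label{nf}
z^\pm=\partial_t^2u^\pm+N^\pm\partial_tu^\mp,\qquad N^\pm=\frac{\lambda^\mp\widetilde M^\pm}{\lambda^++\lambda^-}.
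\end{equation}
We compute with smooth solutions and conclude by density, as in \cite[Comment 4.6]{BCBook}. The principal part of $(\partial_t\pm\lambda^\pm\partial_x)\partial_tu^\mp$ is $(1+\lambda^\pm/\lambda^\mp)\partial_t^2u^\mp$. So when we differentiate \eqref{riem} twice in time, the term $\widetilde M^\pm\partial_t^2u^\mp$ cancels, and
\[
\|\partial_tz^\pm\pm\lambda^\pm(u,x)\partial_xz^\pm+M^\pm z^\pm\|_{L^2}\le c\big(\|u\|_{C^1}+\|u\|_{H^2}^2\big).
\]
The values of $z$ leaving the nodes are $Kz_{\rm arr}+O(\|u\|_{C^1}(1+|z_{\rm arr}|))$.

For every $\varepsilon>0$ we have $\|u\|_{C^1}\le\varepsilon\|u\|_{H^2}+c_\varepsilon\|u\|_{L^2}$. Together with \eqref{riem}, this shows that $\mathcal V(z)+\|u\|_{L^2}^2$ is equivalent to $\|u\|_{H^2}^2$. Together with Step 1, it gives $\dot{\mathcal V}\le-\mu\mathcal V+c\|u\|_{L^2}^2$ as long as $\|u\|_{H^2}$ is small. Hence
\begin{equation}\label{damp}
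\|u(t)\|_{H^2}^2\le c\Big(e^{-\mu t}\|u(0)\|_{H^2}^2+\|u(t)\|_{L^2}^2+\int_0^te^{-\mu(t-t')}\|u(t')\|_{L^2}^2\,dt'\Big).
\end{equation}
The same estimate holds for the linearized system with data in $D(\mathcal A^2)$, which is a closed subspace of $H^2$.

\emph{Step 3: linear decay.} By \eqref{damp}, for $T$ large,
\begin{equation}\label{LY}
\|e^{T\mathcal A}\phi\|_{H^2}\le\tfrac12\|\phi\|_{H^2}+c_T\|\phi\|_{L^2},\qquad\phi\in D(\mathcal A^2).
\end{equation}
Suppose that the spectral radius of $e^{T\mathcal A}$ on $D(\mathcal A^2)$ is at least $1$. Then this operator has an approximate eigenvalue of modulus at least $1$. A normalized approximating sequence has a subsequence that converges in $L^2$. By \eqref{LY}, applied to differences, the subsequence converges in $H^2$. So $e^{T\mathcal A}$ has an eigenvalue of modulus at least $1$. By the spectral mapping theorem for the point spectrum, $\mathcal A$ has an eigenvalue with $\Re s\ge0$, a contradiction. Thus $e^{t\mathcal A}$ decays exponentially on $D(\mathcal A^2)$, and by similarity on $L^2$.

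\emph{Step 4: conclusion.} Inserting this decay and \eqref{duh} into \eqref{damp}, we get
\[
\|u(t)\|_{H^2}\le ce^{-\nu t}\|u(0)\|_{H^2}+c_T\sup_{[0,t]}\|u\|_{H^2}^2,\qquad 0\le t\le T,
\]
where $c$ and $\nu>0$ do not depend on $T$. Fix $T$ with $ce^{-\nu T}\le1/4$. For small data, a continuity argument gives $\sup_{[0,T]}\|u\|_{H^2}\le2c\|u(0)\|_{H^2}$, and then $\|u(T)\|_{H^2}\le\frac12\|u(0)\|_{H^2}$. It remains to iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
On the trunk, \eqref{G} gives $G\,r(0)<r(L)<1$. On a branch we have $d>0$, so $G<1$, and $|r_j|\le1$. Thus \eqref{HF} holds, and we apply Propositions \ref{prop:star} and \ref{prop:nl}.
\end{proof}

\section{A Trace Inequality for the Tree-shaped Network}\label{sec:tree}

At the end of an internal channel there is no feedback to make $J-B$ positive. The length of the damping reach plays this role instead.

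\begin{lem}\label{lem:trace}
There is an absolute constant $\Lambda_0>8$ with the following property. If $[0,\ell]$ satisfies the conditions of Definition \ref{def:reach}, then every solution of \eqref{ode} with $s=i\omega$ and $q\not\equiv0$ satisfies
\begin{equation}\label{trace}
A(0)<\int_0^\ell\rho A\,dx .
\end{equation}
\end{lem}

\begin{proof}
We use the variable $\tau=\int_0^xS_c/H$ and the ratio $\sigma=S/S_c\in[0,2/3]$. The function $H$ is monotone on $[0,\ell]$, hence so is $\sigma$. By \eqref{steady},
\[
\frac{df}{d\tau}=\frac{3f(f-\sigma)}{1-f},
\]
which is at least $3/4$ when $f\ge3/4$. Since $f<1$, we have $f\le3/4$ except possibly on a final $\tau$-interval of length at most $1/3$. Below, $c_1,\dots,c_4$ are positive absolute constants.

\emph{Step 1: equipartition.} Let $I$ be a $\tau$-interval of length one on which $f\le3/4$. We claim that
\begin{equation}\label{equi}
\min\Big(\int_IA\,d\tau,\ \int_IB\,d\tau\Big)\ge c_1\min_I(A+B).
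\end{equation}
Set
\[
Z=\frac{S_c}{H}\,\frac{wV\Re(\xi\bar q)}{\omega^2+\Omega}.
\]
From \eqref{ode2} and \eqref{xi},
\begin{equation}\label{Z}
\frac{dZ}{d\tau}=A-B+\frac{2wV^2\Re(i\omega\xi\bar q)}{\Delta(\omega^2+\Omega)}+Z\,\frac{d}{d\tau}\log\frac{S_cV}{H(\omega^2+\Omega)} .
\end{equation}
We have
\[
\sqrt{AB}=\frac{wV|q||\xi|}{\sqrt{\Delta(\omega^2+\Omega)}},\qquad \frac\Omega\Delta\ge\frac{S_c^2}{3H^2},\qquad\frac{V^2}{\Delta}\le3 .
\]
Hence $|Z|\le\sqrt{3AB}$, and the third term in \eqref{Z} is at most $2\sqrt{3AB}$ in absolute value. Moreover $|\frac{d}{d\tau}\log H|=|\sigma-f|/(1-f)\le3$. By \eqref{elast}, the logarithmic derivative in \eqref{Z} is therefore bounded by an absolute constant. So, uniformly in $\omega$,
\[
\Big|\frac{dZ}{d\tau}-(A-B)\Big|\le c_2\sqrt{AB}.
\]
Let $\chi$ be the distance to the boundary of $I$. We multiply by $\chi^2$ and integrate by parts to get
\[
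\Big|\int_I\chi^2(A-B)\,d\tau\Big|\le c_3\int_I\chi\sqrt{AB}\,d\tau\le\frac12\int_I\chi^2B\,d\tau+\frac{c_3^2}{2}\int_IA\,d\tau .
\]
This gives $\int_I\chi^2(A+B)\le c_4\int_IA$. The same argument applies with $A$ and $B$ exchanged, and \eqref{equi} follows.

\emph{Step 2: conclusion.} The function $A+B$ never vanishes. Indeed, if $q=\xi=0$ at one point, then $q=s\eta=0$ there, and \eqref{ode} gives $q\equiv0$. By \eqref{idE} and \eqref{key},
\[
(A+B)'=-\rho A+\delta B .
\]
Suppose that \eqref{trace} fails, and let $x_*$ be a minimum point of $A+B$ on $[0,\ell]$. Then
\begin{equation}\label{mid}
(A+B)(x_*)\ge A(0)-\int_0^{x_*}\rho A+\int_0^{x_*}\delta B\ge\int_{x_*}^\ell\rho A+\int_0^{x_*}\delta B .
\end{equation}
Both $\rho\,dx$ and $\delta\,dx$ are at least $(2-3\sigma)\,d\tau$, and $\int(2-3\sigma)\,d\tau\ge\Lambda_0$ by \eqref{long}.

Cut the reach into $\tau$-intervals of length one. Discard the incomplete interval at the end, the last complete one, and the one containing $x_*$ in its interior, if any. The function $2-3\sigma$ is monotone with values in $[0,2]$, so its minima over the remaining intervals add up to at least $\Lambda_0-8$. By \eqref{equi} and \eqref{mid},
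\[
(A+B)(x_*)\ge c_1(\Lambda_0-8)(A+B)(x_*).
\]
This is a contradiction if $\Lambda_0>8+1/c_1$.
\end{proof}

\begin{lem}\label{lem:passive}
Consider a channel with a damping reach.
\begin{enumerate}
\item[(i)] If $\Re s\ge0$, every solution of \eqref{ode} with $q\not\equiv0$ satisfies $J(0)>E(L)$.
\item[(ii)] $G<r(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $s=i\omega$, \eqref{idE} and \eqref{trace} give
\[
J(0)-E(L)=\int_0^L\rho A-A(0)>0 .
\]
For $\Re s>0$, \eqref{idE} shows that a solution with $q(0)=q(L)=0$ vanishes. So we may prescribe a nonzero pair $(q(0),q(L))$. The corresponding solution is meromorphic in $s\in\mathbb C$ and has no pole in $\{\Re s>0\}$. There $U=E(0)-E(L)$ is harmonic and nonnegative. By (P) we get $U>A(0)$, which is the claim.

(ii) Let $x_*$ be a minimum point of $F$ on $[0,\ell]$. We saw that $F(x_*)^2\le3/4$, so $2\artanh F(x_*)\le8F(x_*)$. By \eqref{Fd} and \eqref{long},
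\begin{align*}
\int_0^\ell F\rho-2\artanh F(0)&=\int_0^{x_*}Fd+\int_{x_*}^\ell F\rho-2\artanh F(x_*)\\
&\ge(\Lambda_0-8)F(x_*)>0 .
\end{align*}
Since $\rho>0$ on the whole channel, \eqref{G} gives $G<r(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Condition \eqref{HF} follows from \eqref{G} on the channels starting at an inlet. On the other channels it follows from Lemma \ref{lem:passive}(ii), since $R^0=1$ and $R^L\le1/r(L)$.

Consider now a solution of \eqref{ode}--\eqref{lbc} with $\Re s\ge0$, and set $P_i=Q_i\Re(\eta_i\bar q_i)$. Recall that $J\le E$. By \eqref{idE}, \eqref{Eout} and Lemma \ref{lem:passive}(i),
\[
\begin{aligned}
-P_i(L_i)&\ge0&&\text{if channel $i$ starts at an inlet,}\\
P_i(0)-w_i(L_i)P_i(L_i)&\ge0&&\text{if it joins two junctions,}\\
P_i(0)&\ge0&&\text{if it ends at an outlet.}
\end{aligned}
\]
In each case equality implies $q_i\equiv0$.

Since there is no cycle, we can attach a positive weight to each junction so that, on each internal channel, the weight of its end is $w_i(L_i)$ times the weight of its start. Multiply inequalities of the first type by the weight of the end of the channel, and the others by the weight of its start. By \eqref{cons}, the left-hand sides add up to zero. Hence $q\equiv0$ on the whole network.

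On each channel, $\eta$ then solves a scalar linear differential equation. It vanishes at an outlet where $Y_j\ne0$, and it is continuous at the junctions. So $\eta\equiv0$, and $s$ is not an eigenvalue. We conclude with Proposition \ref{prop:nl}.
\end{proof}

\begin{rmk}\label{rmk:check}
The damping reach is used only through the two conclusions of Lemma \ref{lem:passive}, which can be tested directly on a given channel. Moreover, by Lemma \ref{lem:branch}, a channel ending at an outlet needs no damping reach if it satisfies the assumptions made on the branches in Theorem \ref{thm:star}.
\end{rmk}

\section{Optimality of the Threshold}\label{sec:sharp}

Let $\tau_i^\pm=\int_0^{L_i}dx/\lambda^\pm$, and let $T_i=\tau_i^++\tau_i^-$ be the round-trip time of channel $i$. Let $\kappa_i^0,\kappa_i^L$ be the reflection coefficients at its two ends. They equal $2/D-1$ at a junction of degree $D$, $r(0)$ at an inlet and $r_j$ at an outlet.

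\begin{lem}\label{lem:nec}
Assume that the $T_i$ are rationally independent and that the steady-state is exponentially stable for the $H^2$ norm. Then $G_i|\kappa_i^0\kappa_i^L|\le1$ for every channel $i$.
\end{lem}

\begin{proof}
Write the eigenvalue problem in the variables $u^\pm$. As in \eqref{nf}, the functions $z^\pm=u^\pm+N^\pm u^\mp/s$ satisfy
\[
(s+M^\pm)z^\pm\pm\lambda^\pm(z^\pm)'=O(|z|/|s|).
\]
Let $\Re s$ stay bounded and let $|s|$ be large. By Gronwall's lemma, the arriving waves are obtained from the leaving ones by a holomorphic matrix
\[
\mathcal T(s)=\operatorname{diag}\big(\Gamma_i^\pm e^{-s\tau_i^\pm}\big)+O(1/|s|).
\]
The zeros of $\mathcal D(s)=\det(I-K\mathcal T(s))$ are eigenvalues.

A closed walk on a tree crosses each channel equally often in both directions. Expanding the determinant, we therefore find
\[
\mathcal D(s)=\mathcal P\big((e^{-sT_i})_i\big)+O(1/|s|),
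\]
where $\mathcal P(\zeta)$ is a polynomial with $\mathcal P(0)=1$. If all the variables except $\zeta_i$ vanish, then $\mathcal P=1-G_i\kappa_i^0\kappa_i^L\zeta_i$.

Suppose that $G_i|\kappa_i^0\kappa_i^L|>1$ for some $i$. Then $\mathcal P$ has a zero in the open unit polydisc. Let $a>0$ be the largest number such that $\mathcal P$ has a zero in $\{|\zeta_l|\le e^{-aT_l}\text{ for all }l\}$. The function $1/\mathcal P$ is holomorphic and unbounded in the interior of this polydisc. By the maximum principle, $\mathcal P$ has a zero of the form $\zeta_l=e^{-aT_l}\beta_l$ with all $|\beta_l|=1$.

By Kronecker's theorem, there is a sequence $\omega_n\to\infty$ with $e^{-i\omega_nT_l}\to\beta_l$ for all $l$. Then $\mathcal D(s+i\omega_n)$ converges locally uniformly to $\mathcal P((\beta_le^{-sT_l})_l)$. This limit vanishes at $s=a$ and is not identically zero. By Hurwitz's theorem there are eigenvalues with $\Re s>0$, which contradicts Proposition \ref{prop:nl}(ii).
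\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We use a tree with two junctions. The trunk $1$ splits into channel $2$, which receives half of the discharge, and $N$ outlet channels. Channel $2$ then splits into $N$ further outlet channels.

Choose the state at the inlet with $f<1$ so small that
\[
gCf<S\qquad\text{and}\qquad gC(2+2f)<3S .
\]
By \eqref{steady}, $f$ decreases along every channel, and it also decreases across the junctions. So the steady-state exists and is subcritical for all lengths. By \eqref{coef}, $d<0$ everywhere.

Choose $L_1$ and then $L_2$, with $L_i\ge\Lambda H_i(0)$ and $T_2/T_1$ irrational. By \eqref{G} we have $G_2>1$, and $G_2$ does not depend on $N$. Take $N$ so large that
\[
G_2|\kappa_2^0\kappa_2^L|=G_2\,\frac{N}{N+2}\,\frac{N-1}{N+1}>1 .
\]
Finally choose the lengths $L_j\ge\Lambda H_j(0)$ of the outlet channels so that all round-trip times are rationally independent. The last inequality does not involve the feedbacks, so Lemma \ref{lem:nec} proves the theorem.
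\end{proof}

\section{Conclusion and perspectives}

For the Ch\'ezy law and a constant slope $S\ge0$, all trees with long enough channels can be stabilized from the outlets if $S<\frac23gC$, and this fails if $S>\frac23gC$. Below the threshold one control is enough for such trees, and stars can be stabilized whatever their lengths. The positive results also cover the Manning--Strickler law.

Several questions remain open. The constant $\Lambda_0$ is effective, but our estimates for it are crude, and its optimal value would matter in practice. We have not shown that $2/3$ is optimal for stars. Finally, the weights in Sections \ref{sec:nl} and \ref{sec:tree} use the absence of cycles, so looped networks with backwater curves are not covered.

\appendix

\section{Computations for Sections \ref{sec:lin} and \ref{sec:nl}}\label{app:comp}

We use the following consequences of \eqref{steady}:
\[
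\frac{V'}{V}=-\frac{H'}{H},\qquad \frac{f'}{f}=-\frac{3H'}{H},\qquad \Delta'=g(1+2f)H',\qquad S_c-S=(1-f)(S_c-H').
\]
They give
\begin{equation}\label{gm}
\frac\gamma V=\frac{S_c-H'}{H},\qquad 2V\gamma=2gS_f+(V^2)',\qquad m=\frac{(2+p)fS_c-(1+2f)H'}{H(1-f)}.
\end{equation}

\paragraph{Computation of \eqref{ode}.}
The relative perturbation of the velocity is $q-\eta$. Linearizing \eqref{sv} gives $s\eta+Vq'=0$ and
\[
sV(q-\eta)+(V^2q+\Delta\eta)'+gS_f\big(2q-(2+p)\eta\big)=0 .
\]
Substituting $V^2q'=-sV\eta$ and using \eqref{gm}, we obtain \eqref{ode}.

\paragraph{Computation of \eqref{rel}.}
By \eqref{gm},
\[
m+\frac{2\gamma}{V}=\frac{(2+pf)S_c-3H'}{H(1-f)},\qquad m\Delta-2V\gamma=g(pfS_c-H').
\]
Inserting $H'=(S-fS_c)/(1-f)$ in the first expression gives $d$. Finally, the logarithmic derivative of $V^2/\Delta=f/(1-f)$ is $-3H'/(H(1-f))$.

\paragraph{Computation of $\Omega$.}
Let $C$ and $S$ be constant, so that $S_c'=(1-p)S_cH'/H$. Since $\Delta\gamma/V=g(S_c-S)$,
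\begin{align*}
\frac\Delta V\Big(m\gamma-\gamma'+\frac{\gamma^2}{V}\Big)
&=g(S_c-S)\Big(m+\frac{\Delta'}{\Delta}-\frac{V'}{V}+\frac\gamma V\Big)-gS_c'\\
&=\frac{gS_c}{H}\Big[(S_c-S)\Big(\frac{(2+p)f}{1-f}+1\Big)+(p-1)\frac{S-fS_c}{1-f}\Big]\\
&=\frac{gS_c}{H}\Big[(S_c-S)\frac{1+2f}{1-f}+(p-1)S\Big].
\end{align*}

\paragraph{Computation of \eqref{Fd}.}
The Riemann invariants $\mathcal R^\pm=2\sqrt{gH_i}\pm V_i$ of a solution satisfy
\[
\partial_t\mathcal R^\pm\pm\frac{3\mathcal R^\pm-\mathcal R^\mp}{4}\,\partial_x\mathcal R^\pm\pm g\Big(\frac{C_iV_i^2}{H_i^p}-S_i\Big)=0 .
\]
At the steady-state, $\partial_x\mathcal R^\pm=g(S-S_f)/\lambda^\pm$. Hence
\[
M^\pm=\pm\frac{3g(S-S_f)}{4\lambda^\pm}+gS_f\Big(\frac1V\mp\frac{p}{2\sqrt{gH}}\Big).
\]
Since $\lambda^+\lambda^-=\Delta$,
\[
\frac{M^+}{\lambda^+}+\frac{M^-}{\lambda^-}=-\frac{3g(S-S_f)V\sqrt{gH}}{\Delta^2}+\frac{gS_f}{\Delta}\Big(\frac2F+pF\Big)=-\frac{3FH'}{H(1-f)}+F\rho .
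\]
This is $Fd$ by \eqref{rel}, and the first term on the right equals $(2\artanh F)'$.

\section{Proof of Theorem \ref{thm:short}}

\paragraph{Part (i).}
The hypothesis is equivalent to $b\ge0$. It implies $S\le f(2-f)S_c<S_c$, so $\gamma>0$. By \eqref{rel}, $d=(2V\gamma/f+b)/\Delta>0$. Thus $G<1$ on every channel, and \eqref{HF} holds.

Consider a solution of \eqref{ode}--\eqref{lbc} with $\Re s\ge0$, and set $\widetilde P_i=Q_i(\Re(\eta_i\bar q_i)-|\eta_i|^2)$. This quantity is nonpositive at the inlets and nonnegative at the outlets. It is conserved at the junctions, because the steady discharges balance. By \eqref{idJ}, $w_i\widetilde P_i$ is nonincreasing on each channel. Summing with weights as in the proof of Theorem \ref{thm:tree}, we see that each $w_i\widetilde P_i$ is constant. Hence $q\equiv\eta$ by \eqref{idJ}. So the solution vanishes at an inlet, and then on every channel. We conclude with Proposition \ref{prop:nl}.

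\paragraph{Part (ii).}
\emph{Step 1: an unstable chain.} Take a channel of length $\varepsilon$ with coefficients $C,S$, starting from the state $(H_0,V_0)$, where $b<0$. Place it between two horizontal frictionless channels, each with round-trip time $1$. Impose $\eta=0$ at the two ends of this chain.

Let $y=q/\eta-1$. Solving the two outer channels explicitly, we obtain the conditions
\[
F(0)y(0)=-\coth(s/2),\qquad F(\varepsilon)y(\varepsilon)=\coth(s/2)
\]
at the ends of the middle channel. On that channel $y$ solves a Riccati equation, and by \eqref{ode} and \eqref{rel},
\[
y'=-s\Big(\frac1V+\frac V\Delta\Big)-\frac b\Delta\qquad\text{when }y=0 .
\]
For $\varepsilon=0$ the two conditions have the simple root $s=i\pi$. By the implicit function theorem, there is an eigenvalue $s_\varepsilon$ with
\[
\frac{s_\varepsilon-i\pi}{F}=-\varepsilon\Big[i\pi\Big(\frac1V+\frac V\Delta\Big)+\frac b\Delta\Big]+O(\varepsilon^2),
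\]
the coefficients being evaluated at $(H_0,V_0)$. Since $b<0$, we can fix $\varepsilon$ so small that $\Re s_\varepsilon>0$.

\emph{Step 2: the tree.} Use this chain in place of channel $2$ in the tree of Section \ref{sec:sharp}. Take all the other channels horizontal and frictionless. Give the first $N$ outlet channels discharges so small that the trunk is subcritical. Assume for now that $|r_j|\le4$ at all outlets.

Let $s$ range over a small closed disc around $s_\varepsilon$ contained in $\{\Re s>0\}$. Let the lengths of the trunk and of the outlet channels tend to infinity. The waves that these channels send back to the junctions carry a factor $O(|e^{-sT_i}|)$, which tends to zero uniformly in $s$ and in the $r_j$. So the conditions at the two ends of the chain converge to
\[
\eta=-\frac{F(q-\eta)}{N+1}\quad\text{and}\quad\eta=\frac{F(q-\eta)}{N}.
\]
These in turn converge to $\eta=0$ as $N\to\infty$. By Rouch\'e's theorem we can fix $N\ge3$, and then the lengths, so that there is an eigenvalue with $\Re s>0$ for every $(r_j)\in[-4,4]^{2N}$.

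\emph{Step 3: all feedbacks.} By compactness and Rouch\'e's theorem, this remains true after a small change of the friction coefficients and of the lengths. Give the horizontal channels a small positive friction, with $G_j\ge1/2$ on the outlet channels. Then adjust the lengths slightly, from the inlet downwards, to make the round-trip times rationally independent.

If some feedbacks made this steady-state exponentially stable, Lemma \ref{lem:nec} would give $|r_j|\le4$ at every outlet, because $|\kappa_j^0|\ge1/2$. There would then be an eigenvalue with $\Re s>0$, contradicting Proposition \ref{prop:nl}(ii). \qed

\end{document}
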